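# Copycats at the Threshold: Replicated Simulated Annealing Matches Message Passing in the Binary Perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $y$ binary perceptrons that learn from one teacher under the perceptron rule, with a ferromagnetic coupling between their weights. Replica computations and simulations have suggested that Monte Carlo dynamics of this system can reach the threshold $\alpha_c\approx1.493$ of Bayes-optimal Approximate Message Passing (AMP). We prove that it can. For every $\alpha$, a finite number of students performing a finite number of Metropolis sweeps attain the accuracy of AMP to any prescribed precision. In particular, for every $\alpha>\alpha_c$ each student reaches an arbitrarily small generalization error. We keep the Hamiltonian and the update rule and choose only the schedule of temperature and coupling, which is not monotone. We also show that, at the replica-symmetric level, no choice of parameters removes the first-order transition below $\alpha_c$.

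---

The teacher-student binary perceptron is a standard example of inference with a first-order transition [1]. With $\alpha$ examples per weight, the teacher is identifiable above $\alpha_{\rm IT}\approx1.245$, and AMP finds it above $\alpha_c\approx1.493$ [2]. For Gaussian patterns, no first-order method with a bounded number of iterations is more accurate than AMP [3]. Simulated annealing does worse: in simulations it fails up to $\alpha\approx1.6$ [4].

Replicated Simulated Annealing (RSA) anneals several coupled copies of a system [5]. Angelini and Ricci-Tersenghi gave numerical evidence that it reaches the Bayes-optimal algorithmic threshold in planted coloring [6]. Catania, Decelle and Seoane examined this conjecture in the binary perceptron [4]. They computed the replica-symmetric (RS) phase diagram of $y$ coupled students and found that coupling bends the spinodal towards smaller $\alpha$. Their simulations at $N=2001$ give thresholds that appear to approach $\alpha_c$ as $y$ grows. Whether $\alpha_c$ can be attained was left undecided.

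Rigorous results are scarce. Ref. [7] studies the convergence of RSA but does not give a threshold in $\alpha$. Markov chains have been related to AMP in the spiked Wigner model [8,9], and Ref. [8] asks whether they can be computationally optimal in problems with a hard phase. Das and Schramm recently reached the algorithmic scale of tensor PCA, up to a constant factor, by adding a time-averaging step to annealed Glauber dynamics [10].

In this paper we prove that RSA attains $\alpha_c$ in the model of Ref. [4], with $y$ and the number of sweeps independent of $N$. To our knowledge this is the first proof that RSA reaches the sharp AMP threshold in a problem with a hard phase. The idea of making a generic local dynamics execute another algorithm is in the spirit of the results of Abbe and Sandon for stochastic gradient descent [11].

*Model –* Let $N$ be odd and $M/N\to\alpha$. The teacher $w^0\in\{\pm1\}^N$ and the patterns $\xi^\mu\in\{\pm1\}^N$, $\mu\le M$, are independent and uniform. Put
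$$A_{\mu i}=\xi_i^\mu/\sqrt N,\qquad \sigma={\rm sign}(Aw^0),\qquad X={\rm diag}(\sigma)A .$$
The perceptron rule gives a student $w\in\{\pm1\}^N$ the energy $E(w)=\sum_\mu(-(Xw)_\mu)_+$. The $y$ students have Gibbs weight
$$\exp\Big[-\beta\sum_uE(w_u)+\frac\gamma y\sum_{u<u'}w_u\cdot w_{u'}\Big].\tag{1}$$
We write $m=y^{-1}\sum_uw_u$ for the class average. The local field $h_i(w)$ is defined by requiring that flipping $w_i$ changes $E$ by $2w_ih_i(w)$. It does not depend on $w_i$.

As in Ref. [4], the students start independent and uniform, and each sweep proposes to flip every spin once, in random order. We generate the order by giving each spin an independent uniform time in $[0,1]$. The Metropolis acceptance probability is
$$a\Big(2w_{iu}\big[\gamma(m_i-w_{iu}/y)+\beta h_i(w_u)\big]\Big),\qquad a(x)=e^{-x_+}.\tag{2}$$
A *schedule* is a function of time with values $(\beta,\gamma)\in[0,\infty)^2$ and finitely many constant pieces. It may change during a sweep.

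For vectors of length $N$ or $M$ we set $\|v\|^2=N^{-1}\sum_jv_j^2$. We denote by $\varphi_v$ the centered Gaussian density of variance $v$, with $\varphi=\varphi_1$ and $Dz=\varphi(z)dz$. The function $\Phi$ is the standard Gaussian distribution function.

*Mean-field theory –* The state evolution of Bayes-optimal AMP is $q_{n+1}=\mathsf Q(\mathsf S(q_n))$ with $q_0=0$, where
$$\mathsf Q(s)=\int Dz\,\tanh^2(s+\sqrt s\,z),\qquad \mathsf S(q)=\frac{2\alpha}{1-q}\int Dz\,\frac{\varphi^2}{\Phi}\Big(\sqrt{\tfrac q{1-q}}\,z\Big).\tag{3}$$
The sequence increases to a limit $q_*(\alpha)$, and $\alpha_c=\inf\{\alpha:q_*(\alpha)=1\}$ [2]. The numerical value of $\alpha_c$ plays no role in the proofs.

The same two functions limit how far the phase diagram of Ref. [4] can bend. Let $R$ be the RS overlap with the teacher and $q$ the overlap between different replicas of the whole class.

**Proposition.** *For all $y,\beta,\gamma$, every solution of the RS equations with $\rho=R^2/q\in(0,1)$ obeys $\rho\le\mathsf Q(\mathsf S(\rho))$. If $\alpha<\alpha_c$, there is an open subinterval of $(0,1)$ that contains the value $\rho$ of no such solution.*

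The proof is in Appendix A. Below $\alpha_c$, therefore, no path in parameter space leads an RS solution continuously across this interval to the teacher.

*Results –* Our main result concerns the actual dynamics and makes no replica assumption.

**Theorem.** *Let $\alpha>0$ and $\eta>0$. There are integers $y_0$ and $S$ such that, for every even $y\ge y_0$, some schedule of $S$ sweeps ends with*
$$\limsup_{N\to\infty}\mathbb E\|m-w^0\|^2\le1-q_*(\alpha)+\eta,\qquad \liminf_{N\to\infty}\mathbb E\,\frac{w_u\cdot w^0}{N}\ge q_*(\alpha)-\eta$$
*for every student $u$. The schedule does not depend on $N$ or on the data.*

For $\alpha>\alpha_c$ we have $q_*=1$. Every student then reaches an arbitrarily small generalization error in $O(N^2)$ operations, the same order as AMP. For smaller $\alpha$ the class average matches AMP, and so it is Bayes-optimal whenever AMP is.

The proof has four steps.

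First, at $\beta=0$ each site is a Curie–Weiss model of $y$ spins. A Metropolis sweep at $\beta=\gamma=0$ inverts every spin, a familiar source of non-ergodicity [12]. This inversion lets a nonnegative coupling push $m_i$ in either direction. We show that a coupling schedule can apply any odd finite look-up table to $m_i$ (Appendix B). The digits of $m_i$ thus act as a memory.

Second, a short pulse of small $\beta$, applied when the class average equals $c$, shifts $m_i$ by a known multiple of $H_i(c)$, where
$$H(c)=X^{\mathsf T}\Phi(-Xc/\varsigma)+\tfrac12\bar k(c)\,c,\qquad \varsigma^2=1-\|c\|^2,\qquad \bar k(c)=\frac2N\sum_\mu\varphi_{\varsigma^2}\big((Xc)_\mu\big).\tag{4}$$
The obstacle is the kink of the perceptron rule. A student with too many examples near zero stability rejects nearly all moves. We show that such configurations are not visited (Appendix C) and then compute the response (Appendix D).

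Third, alternating these two operations evaluates $H$ at a sequence of chosen points and stores the answers (Appendix E).

Finally, the energy depends on the labels only through the Hebb vector $b=A^{\mathsf T}\sigma$. We show that evaluations of $H$ nevertheless suffice to reconstruct the labels and then the iterates of AMP (Appendix F).

*Discussion –* The conjectured optimality of RSA holds in the binary perceptron once the schedule may be chosen. The glassy states that obstruct ordinary annealing play no role, because every student stays at high temperature while the class average accumulates the information. The proof also covers any other first-order algorithm built from odd Lipschitz maps.

The result has limits. The schedule reheats repeatedly and uses the Metropolis rule in an essential way, so linear cooling at fixed $\gamma$ remains an open case. We do not estimate $y_0$ or $S$, and the construction is not meant as a practical protocol. We prove an arbitrarily small fraction of wrong weights, not exact identification of the teacher. The Proposition concerns the RS equations and is not a lower bound on the dynamics.

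## Appendix A: Bound on the replica-symmetric solutions

The argument is a Cauchy–Schwarz comparison of the kind used for optimal M-estimation [13]. Put $\lambda=\sqrt{\rho/(1-\rho)}$. Four of the saddle-point equations of Ref. [4] have the form
$$\hat R=\frac{2\alpha}{\sqrt{1-\rho}}\int Dz\,\varphi(\lambda z)\Gamma(z),\qquad \hat q=2\alpha\int Dz\,\Phi(-\lambda z)\Gamma(z)^2,$$
$$R=\mathbb E\,\Omega(B),\qquad q=\mathbb E\,\Omega(B)^2 .$$
Here $B\sim\mathcal N(\hat R,\hat q)$ and $\Omega$ is odd. The explicit forms of $\Gamma$ and $\Omega$ are not needed.

Cauchy–Schwarz applied to the first line gives $s:=\hat R^2/\hat q\le\mathsf S(\rho)$. The density of $B$ satisfies $p(-B)=e^{-2\hat RB/\hat q}p(B)$, so $R=\mathbb E[\Omega(B)\tanh(\hat RB/\hat q)]$. Cauchy–Schwarz now gives $\rho\le\mathsf Q(s)$. Since $\mathsf Q$ is increasing, the first claim follows.

If $\alpha<\alpha'<\alpha_c$, then $q_*(\alpha')\in(0,1)$ is a fixed point of the recursion at $\alpha'$. As $\mathsf S$ is proportional to $\alpha$ and $\mathsf Q$ is strictly increasing, at load $\alpha$ we have $\mathsf Q(\mathsf S(\rho))<\rho$ in a neighborhood of that point. ∎

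## Appendix B: Control of the class at infinite temperature

With probability tending to one, $\|X\|_{\rm op}\le2+\sqrt\alpha$. In Appendices B–D we fix data with this property, and constants $C$ depend only on $\alpha$. The symbol $o(1)$ denotes a term that vanishes as $N\to\infty$ and then $y\to\infty$, with the other parameters fixed. It is uniform in the data and the starting configuration.

At $\beta=0$ the sites evolve independently. For a site with average $x$ at the start of a sweep, consider
$$\frac{d\bar m}{dt}=-(1+x)\,a(2\gamma\bar m)+(1-x)\,a(-2\gamma\bar m),\qquad\bar m(0)=x.\tag{B1}$$
Composing $x\mapsto\bar m(1)$ over the sweeps of a schedule gives an odd Lipschitz map $\Psi$ of $[-1,1]$ into itself. A sweep at $\gamma=0$ gives $x\mapsto-x$.

**Lemma 1.** *Run a fixed schedule with $\beta=0$ from a configuration with averages $x_i$. At the end, $\mathbb E|m_i-\Psi(x_i)|=o(1)$. The final spins can be coupled to independent spins $\tilde w_{iu}$ of mean $\Psi(x_i)$, with an expected fraction of disagreements at site $i$ of at most $1-|x_i|+o(1)$.*

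*Proof.* Run reference spins from the same initial values, with the same update times and acceptance variables, but in the deterministic field $\gamma\bar m(t)$. They are independent, and their average has mean $\bar m(t)$ and variance at most $1/y$.

Since $a$ is 1-Lipschitz, an update creates a disagreement with probability at most $2\gamma(|m_i-\bar m|+1/y)$. Also, $|m_i-\bar m|$ is at most twice the fraction of disagreements plus the fluctuation of the reference average. Gronwall's inequality shows that both quantities are $o(1)$ in mean.

For the coupling, start a second reference family from independent spins of mean $x_i$. It disagrees initially with the first on an expected fraction $(1-x_i^2)/2\le1-|x_i|$. Reference spins that agree continue to agree. ∎

The next lemma is a statement of ensemble controllability in the sense of Ref. [14]. We prove it directly.

**Lemma 2.** *Let $I_1,\dots,I_\ell$ be disjoint compact intervals in $(0,1]$, let $\zeta_1,\dots,\zeta_\ell\in[-1,1]$, and let $\delta>0$. Some schedule with $\beta=0$ has $|\Psi-\zeta_j|<\delta$ on $I_j$ for every $j$.*

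*Proof. Flows.* Set $\gamma=\lambda/2$ during the first or the last fraction $\tau$ of a sweep and $\gamma=0$ otherwise. Then append a sweep at $\gamma=0$. By (B1), a point $x\ge0$ moves by $\tau V_\lambda^-(x)+O(\tau^2)$ in the first case and by $\tau V^+_\lambda(x)+O(\tau^2)$ in the second, where
$$V_\lambda^\pm(x)=\pm(1\mp x)(1-e^{-\lambda x}).$$
By Euler's method, the maps $\Psi$ approximate uniformly the flow of any finite combination of these fields with nonnegative coefficients continuous in time. Dividing by $\lambda$ and letting $\lambda\to0$ adds the flows of $-x(1+x)$ and $x(1-x)$. All these flows are increasing maps.

*Order-preserving moves.* Take $0<x_1<\dots<x_n\le1$ and $0<x_1'<\dots<x_n'<1$. In time $L$, the flow of $-x(1+x)$ sends $x_l$ to $e^{-L}r_l+O(e^{-2L})$, with $r_l=x_l/(1+x_l)$. The flow of $x(1-x)$ sends $e^{-L}r'_l+o(e^{-L})$ to a point tending to $x_l'$ as $L\to\infty$, where $r_l'=x_l'/(1-x_l')$.

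In the variable $r=e^Lx$, and after rescaling time, the fields $V^\pm_{je^L}$ converge on compact sets to $\pm(1-e^{-jr})$. Both signs are now available.

For distinct positive $r_l$, the matrix $(1-e^{-jr_l})_{j,l\le n}$ is invertible. Indeed, a nonzero combination of these functions is a polynomial in $e^{-r}$ of degree at most $n$ with a root at $1$, so it has at most $n-1$ other roots. The straight path from $(r_l)$ to $(r_l')$ is therefore generated by a continuous time-dependent combination of these fields.

Taking $L$ large, we obtain an increasing flow that sends each $x_l$ arbitrarily close to $x_l'$. Applied to the endpoints, this places the $I_j$ inside any prescribed open subintervals of $(0,1)$ in the same order. Since the maps are odd, the same holds for the moduli of intervals on either side of zero.

*Permutations.* Use a large $\gamma$ on the first third of a sweep and $\gamma=0$ on the rest, and append a sweep at $\gamma=0$. By (B1), the map tends to $x\mapsto\frac23(x-\frac12)$, uniformly on compact subsets of $(0,1]$.

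Before applying it, place the interval of smallest modulus below $1/2$ and the others above. The others keep their order and signs. The smallest changes sign and can be made to land at any rank in modulus. These moves generate all signed permutations.

Perturb the $\zeta_j$ so that their moduli are distinct and lie in $(0,1)$. Perform the required signed permutation, and finish with an order-preserving move. ∎

## Appendix C: The local field during a pulse

The numbers $x_\mu(w)=\sqrt N(Xw)_\mu$ are odd integers. Define
$$Pf(x)=\tfrac12[f(x+2)+f(x-2)],\qquad \nabla f(x)=\tfrac12[f(x+2)-f(x-2)].$$
If $w'$ is $w$ with site $i$ flipped, then
$$\sum_\mu f(x_\mu(w'))=\sum_\mu Pf(x_\mu(w))-\sqrt N\,w_i\big(X^{\mathsf T}\nabla f(x(w))\big)_i.\tag{C1}$$
Taking $f(x)=(-x)_+/\sqrt N$ gives the exact formula
$$h_i(w)=\big(X^{\mathsf T}\theta(x(w))\big)_i+\tfrac12k(w)w_i,\qquad k(w)=\frac{\#\{\mu:|x_\mu(w)|=1\}}{2\sqrt N}.\tag{C2}$$
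Here $\theta$ equals $1,\frac34,\frac14,0$ for $x\le-3$, $x=-1$, $x=1$, $x\ge3$ respectively.

A *pulse sweep* has $(\beta,\gamma)=(\epsilon,1)$ on the window $W=[\frac14,\frac14+\tau]$ and $(\beta,\gamma)=(0,0)$ otherwise.

**Lemma 3.** *There are $K_1,\epsilon_0>0$, depending only on $\alpha$, with the following property. Let $\epsilon\le\epsilon_0$, $\tau\le\delta\le1/16$ and $t_1=\frac14-\delta$. From any starting configuration, a given student $w(t)$ has $k(w(t))\le K_1$ throughout $W$ with probability $1-O(N^{-2})$. Moreover,*
$$\frac1\tau\int_W\mathbb E\Big|k(w(t))-\frac2N\sum_\mu\varphi_{4\delta}\big((Xw(t_1))_\mu\big)\Big|\,dt\le C\big(\delta^{1/4}+\tau\delta^{-3/2}\big)+o(1).\tag{C3}$$
*The same holds for a student that accepts every flip.*

*Proof.* Put $p_j=P^j\mathbf 1_{\{-1,1\}}$. For even $z$, let $Y_j^z(w)=\sum_\mu p_j(x_\mu(w)-z)$. Fix a large integer $J$ and let $Y(w)=\max_zY_J^z(w)$. Standard binomial estimates give, with an absolute constant $C_0$,
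$$p_j\le\frac{C_0}{\sqrt{j+1}},\qquad|\nabla p_j(x)|\le\frac{C_0}{j+1}e^{-x^2/(C_0(j+1))},\qquad p_J(x)\ge\frac1{C_0\sqrt J}\ \text{ for }|x|\le\sqrt J .$$
By the last estimate, any interval of length $\sqrt J$ contains $O(\sqrt J\,Y)$ of the $x_\mu$. Hence there is an absolute constant $C_1$ such that, for $j\ge J$,
$$\sum_\mu|\nabla p_j(x_\mu-z)|\le\frac{C_1Y}{j^{1/2}},\qquad\sum_\mu|\nabla p_j(x_\mu-z)|^2\le\frac{C_1Y}{j^{3/2}},\qquad\max_x\#\{\mu:x_\mu=x\}\le C_1\sqrt J\,Y.\tag{C4}$$

Let $w^{(l)}$ be the configuration after $l$ accepted flips in the sweep. We will prove that, for a large constant $K$,
$$Y(w^{(l)})\le K\Lambda_l,\qquad\Lambda_l=N/\sqrt{l+J}.\tag{C5}$$
For $l\ge N/8$, this bounds every occupation number by $K_1\sqrt N$, with $K_1=3C_1\sqrt JK$. In particular $k\le K_1$.

Stop the process at the end of $W$, or earlier if (C5) fails. Also stop if the student has had fewer than $N/8$ updates at time $3/16$, or once it has had more than $N/2$. These last two events have exponentially small probability. Increments after the stopping time are set to zero.

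*The next flipped site is nearly uniform.* A site not yet updated flips at rate equal to its acceptance probability divided by $1-t$. Before $W$ that probability is one. Within $W$, (C2) and $\|X^{\mathsf T}\theta\|\le C$ show that all but $N/4$ sites have $|h_i|\le C+K_1$. With $\epsilon_0=1/(2C+2K_1)$, these sites have acceptance probability at least $e^{-3}$.

The total flip rate is therefore at least $e^{-3}N/4$. Given the past, each site is the next to flip with probability at most $4e^3/N$.

*Iteration of (C1).* We have
$$Y_j^z(w^{(l)})=Y_{j+L}^z(w^{(l-L)})+\sum_{r=1}^LD_r,\tag{C6}$$
where $|D_r|=\sqrt N|(X^{\mathsf T}f)_i|$, $f_\mu=\nabla p_{j+r-1}(x_\mu(w^{(l-r)})-z)$, and $i$ is the site flipped from $w^{(l-r)}$. Near-uniformity and the operator norm bound give
$$|D_r|\le\sum_\mu|f_\mu|,\qquad\mathbb E[D_r^2\mid{\rm past}]\le C\sum_\mu f_\mu^2.\tag{C7}$$

*Proof of (C5).* It holds at $l=0$ for large $K$. For $l\ge1$, take $j=J$ and $L=\lceil l/2\rceil$, so that $\Lambda_{l-r}\le2\Lambda_l$. The first term of (C6) is at most $C\Lambda_l$. By (C4) and (C7), the conditional means of the $|D_r|$ sum to at most
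$$C\sqrt{K\Lambda_l}\sum_{r\le l}r^{-3/4}\le C\sqrt K\,\Lambda_l .$$
Choose $K$ so that these two contributions total at most $u:=K\Lambda_l/2$.

Each $|D_r|$ is at most $B=2C_1K\Lambda_l/\sqrt J$, and the conditional variances sum to at most $v=CK\Lambda_l$. By Freedman's inequality [15], the centered sum exceeds $u$ with probability at most
$$\Big(\frac{ev}{Bu}\Big)^{u/B}=\big(O(N^{-1/2})\big)^{\sqrt J/(4C_1)} .$$
For $\sqrt J\ge32C_1$ this is $O(N^{-4})$. A union bound over the $O(N^2)$ relevant pairs $(l,z)$ proves (C5). The constants are chosen in the order $J,K,\epsilon_0$.

*Proof of (C3).* Condition on the history up to $t_1$. Outside an event of superpolynomially small probability, the configurations visited during $W$ lie $L$ flips later, with $\delta N-N^{2/3}\le L\le(\delta+2\tau)N$.

For each such $L$ use (C6) with $j=z=0$. The bound on occupation numbers gives $\sum_\mu f_\mu^2\le C\sqrt N\,r^{-3/2}$. Hence
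$$\mathbb E\sum_r|D_r|\le CN^{1/4}L^{1/4}\le C\delta^{1/4}\sqrt N .$$
The local central limit theorem gives $p_L(x)=4\varphi_{4L}(x)+o(L^{-1/2})$ uniformly in $x$. So $Y_L^0(w(t_1))/(2\sqrt N)$ equals the Gaussian sum in (C3), up to $C\tau\delta^{-3/2}+o(1)$.

There are at most $3\tau N$ values of $L$, and each configuration is held for a conditional mean time at most $C/N$. Integrating over $W$ gives (C3). The exceptional events contribute $o(1)$, because $k\le C\sqrt N$ always. The argument applies unchanged when all flips are accepted. ∎

## Appendix D: Linear response to a pulse

Let $\Psi_\tau$ be the map (B1) of a pulse sweep with $\epsilon=0$. It is Lipschitz uniformly in $\tau$ and tends to $x\mapsto-x$ as $\tau\to0$. Put $\kappa(x)=2(1+|x|)e^{-|x|}$.

**Lemma 4.** *Let $\chi\in[-1,1]^N$, $0<x_0\le1$, $\tau\le x_0/16$ and $0<\epsilon\le\epsilon_0$. Suppose that at the start of a pulse sweep $\max_i\mathbb E|m_i-\chi_i|=o(1)$. Suppose also that the spins are coupled to independent spins $\tilde w_{iu}$ of mean $\chi_i$, with an expected fraction $\eta$ of disagreements. Then at the end of the sweep*
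$$m_i=\Psi_\tau(\chi_i)+\epsilon\tau\,\kappa(\chi_i)\big[H_i(\chi/2)+e_i\big],$$
$$\frac1N\sum_{i:|\chi_i|\ge x_0}\mathbb E|e_i|\le C(\eta+\tau)^{1/10}+\frac{C\epsilon}{x_0}+o(1).$$

*Proof.* Write $s=\eta+\tau$ and $c=\chi/2$. Let the ideal students $\tilde w_u(t)$ use the same update times as the real ones and accept every flip. They are independent and identically distributed, with independent spins of mean $(1-2t)\chi_i$. The expected fraction of disagreements is $\eta$ before $W$ and at most $s$ within $W$.

A bar denotes an average over $t\in W$, sites and students. By (C2) and Lemma 3, $\overline{\mathbb E\,h_i^2}\le C$ for both families.

*Step 1: the fields.* We claim that
$$\overline{\mathbb E|h_i(w_u)-h_i(\tilde w_u)|}+\overline{|\mathbb E\,h_i(\tilde w_u)-H_i(c)|}\le Cs^{1/10}+o(1).\tag{D1}$$
By the second-moment bound we may assume that $s$ is small.

By the Berry–Esseen theorem, $(X\tilde w_u(t))_\mu$ is asymptotically Gaussian, uniformly in $\mu$. Its mean is $(1-2t)(X\chi)_\mu$ and its variance is $1-(1-2t)^2\|\chi\|^2\ge\frac12$, for $\frac3{16}\le t\le\frac5{16}$. For $t\in W$, the vector $\mathbb E\,\theta(x(\tilde w_u))$ is therefore within $C\tau+o(1)$ of $\Phi(-Xc/\varsigma)$ in norm.

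For fixed $r>0$ and large $N$, the real and ideal values of $\theta$ can differ only if $|(X\tilde w_u)_\mu|\le r$ or $|(Xw_u-X\tilde w_u)_\mu|\ge r/2$. The expected fraction of such examples is at most $Cr+Cs/r^2+o(1)$. Taking $r=s^{1/3}$, the terms $X^{\mathsf T}\theta$ differ by at most $Cs^{1/6}+o(1)$ in mean norm.

For $k$, apply (C3) to both families. The two Gaussian sums at time $t_1$ differ in mean by at most $C\sqrt\eta/\delta$, since $\varphi_{4\delta}$ is $C/\delta$-Lipschitz. The ideal sum has expectation $\bar k(c)+O(\delta)+o(1)$.

Flipping site $i$ changes the ideal sum by at most $\frac4N|(X^{\mathsf T}\varphi'_{4\delta}(X\tilde w_u))_i|+O_\delta(1/N)$. By the Efron–Stein inequality its variance is $O_\delta(1/N)$.

With $\delta=s^{2/5}$, both values of $k$ are thus within $Cs^{1/10}+o(1)$ of $\bar k(c)$ in averaged mean. Substitution in (C2) gives (D1).

*Step 2: the drift.* Fix $i$ with $|\chi_i|\ge x_0$. Let $U_i(t)$ be the set of students whose spin $i$ has not yet been updated. The drift of $m_i$ is
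$$-\frac2{(1-t)y}\sum_{u\in U_i(t)}w_{iu}\,a(\cdots),$$
with the acceptance probability (2). The martingale part has variance $O(1/y)$.

With probability $1-o(1)$, $m_i$ stays within $3\tau$ of $\chi_i/2$ throughout $W$. It then has the sign of $\chi_i$ and modulus above $x_0/4$. On the complementary event the drift is still bounded.

For $|x|\ge x_0/4$ and any $z$ we have $|a(x+z)-a(x)-a'(x)z|\le Cz^2/x_0$. The drift therefore equals the right side of (B1), with $\gamma=1$, $x=\chi_i$ and $\bar m=m_i$, plus
$$4\epsilon\,e^{-2|m_i|}S_i(t),\qquad S_i(t)=\frac1{(1-t)y}\sum_{u\in U_i(t),\ w_{iu}={\rm sign}\chi_i}h_i(w_u(t)),$$
up to an error of averaged mean $C\epsilon^2/x_0+o(1)$.

Replace the real students by the ideal ones in $S_i$. By (D1) and Cauchy–Schwarz, this costs $Cs^{1/10}+o(1)$ in averaged mean. The ideal summands are independent over $u$. Since $h_i$ does not depend on spin $i$, it is also independent of the selection condition. The ideal sum thus has mean $\frac{1+|\chi_i|}2\mathbb E\,h_i(\tilde w_u)$ and averaged variance $O(1/y)$. Hence $S_i$ is within $Cs^{1/10}+o(1)$ of $\frac{1+|\chi_i|}2H_i(c)$ in averaged mean.

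Subtract (B1) and integrate over $W$. Its right side is Lipschitz in $\bar m$, so Gronwall's inequality adds only a relative error $O(\tau)$. Also $e^{-2|m_i|}=e^{-|\chi_i|}(1+O(\tau))$. This gives the stated displacement at the end of $W$.

Afterwards all remaining spins flip, which shifts $m_i$ and $\bar m$ by the same amount up to $o(1)$. ∎

## Appendix E: Storing a computation in the class average

Let $\psi=2\Phi-1$. A *restricted program* is a finite list of vectors in $\mathbb R^N$ that starts with $b=A^{\mathsf T}\sigma$. Each further vector is of one of two types:

- an odd Lipschitz function of earlier vectors, applied coordinatewise;
- $A^{\mathsf T}\psi(Av)$, for an earlier vector $v$ with entries in $[-\frac14,\frac14]$.

We use the following known form of state evolution. Refs. [3,16] cover Gaussian patterns and Ref. [17] gives universality.

**(SE)** *Consider a fixed finite computation that starts from $w^0$ and $\sigma$, and uses multiplication by $A$ or $A^{\mathsf T}$ and coordinatewise maps that are Lipschitz for each value of the label. The joint empirical law of its vectors of each length converges in probability, in the Wasserstein-2 distance, to a deterministic law. The limit is the same as for Gaussian patterns and has sub-Gaussian tails.*

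The discontinuous labels are accommodated by approximating $\sigma$ in norm by $\tanh(KAw^0)$, with $K$ large.

Call a list $v=(v^1,\dots,v^d)$ *storable* if the following holds for every $\eta>0$. There are a schedule, finitely many disjoint compact intervals $I_j\subset(0,1]$, and an odd decoder $\mathcal D$ that is constant on each $\pm I_j$. At the end of the schedule,
$$|m_i|\in\bigcup_jI_j\qquad\text{and}\qquad|\mathcal D(m_i)-v_i|\le\eta$$
outside an expected fraction $\eta+o(1)$ of the sites. Here $y$ is even, and only the first sweep may depend on $y$.

**Lemma 5.** *Every restricted program is storable.*

*Proof. Initialization.* Begin with one sweep at $\beta=0$ and $\gamma=y^2$. At each site, except with probability at most $ye^{-2y}$, every updated spin aligns with the majority of the others. After the first update the sum of the spins has modulus at least $2$, and its sign no longer changes. The sweep therefore ends with $m_i=\pm1$. This stores the empty list, with $I_1=\{1\}$.

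*Reduction to $H$.* Odd Lipschitz functions of stored vectors are stored by changing the decoder. Since $X={\rm diag}(\sigma)A$,
$$H(c)=\tfrac12b-\tfrac12A^{\mathsf T}\psi(Ac/\varsigma)+\tfrac12\bar k(c)\,c .$$
Thus $b=2H(0)$. Given $v$ with entries in $[-\frac14,\frac14]$, let $r=\lim\|v\|^2$ and $c=v/\sqrt{1+r}$. Then $\|c/\varsigma-v\|\to0$, and $\bar k(c)$ converges to a constant by (SE). So $A^{\mathsf T}\psi(Av)$ is asymptotically a fixed linear combination of $b$, $H(c)$ and $c$.

It therefore suffices to append $H(c)$ to a storable list $v$, where $c=f(v)$ and $f$ is odd, Lipschitz and bounded by $\frac14$.

*Choice of parameters.* Fix $\eta$. The entries of $H(c)$ have a limiting law by (SE). Choose a finite family of disjoint compact bins $B_r$ of length at most $\eta$, invariant under reflection. Choose them, and a margin $\vartheta>0$, so that asymptotically a fraction at least $1-\eta/2$ of the entries lie in a bin at distance at least $\vartheta$ from its ends.

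Let $\eta'$ be small compared with $\eta$ and $\vartheta$, and store $v$ with accuracy $\eta'$. Then make three choices in order.

1. Choose $\zeta_j$ within $\eta'$ of $2f(\mathcal D(I_j))$, with distinct moduli in $(0,1)$. Put $x_0=\frac12\min_j|\zeta_j|$.
2. Choose $\tau\le\min(\eta',x_0/16)$ so that the $|\Psi_\tau(\zeta_j)|$ are distinct and lie in $(0,1)$.
3. Choose $\epsilon\le\min(\epsilon_0,\eta'x_0)$ so that the intervals
$$\pm\big[\Psi_\tau(\zeta_j)+\epsilon\tau\kappa(\zeta_j)B_r\big]\tag{E1}$$
are pairwise disjoint subsets of $(-1,1)\setminus\{0\}$.

*The schedule.* First use Lemma 2 to move the $I_j$ into the interiors of disjoint compact intervals $I_j'\subset(1-\eta',1)$. The students now nearly agree, which erases their individual histories. Use Lemma 2 again to move each $I_j'$ to within $\eta'\epsilon\tau$ of $\zeta_j$, and call this second map $\Psi'$. Finally perform a pulse sweep.

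Condition on the configuration after the first move, and let $\chi=\Psi'(m)$ for that configuration. Lemma 1 supplies the hypotheses of Lemma 4. On average over the conditioning, the fraction of disagreements is $O(\eta')+o(1)$. Also $\mathbb E\|\chi/2-c\|^2\le C_f\eta'+o(1)$, where $C_f$ depends only on $f$.

The map $H$ is Lipschitz in norm on $[-\frac12,\frac12]^N$. On the correctly stored sites with target $\pm\zeta_j$, Lemma 4 therefore gives
$$\frac{m_i-\Psi_\tau(\pm\zeta_j)}{\epsilon\tau\kappa(\zeta_j)}=H_i(c)+e_i',$$
where the site average of $\mathbb E|e_i'|$ is $O(\eta'^{1/10})+o(1)$. The implied constant depends only on $\alpha$ and $f$.

For small $\eta'$, Markov's inequality shows that all but a fraction $\eta+o(1)$ of the sites land in the interval (E1) attached to their old code and to the bin of $H_i(c)$. Decode that interval as the old decoded value together with the midpoint of the bin. This decoder is odd, because $\Psi_\tau$ is odd, $\kappa$ is even, and the family of bins is symmetric. ∎

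## Appendix F: Approximate Message Passing and proof of the Theorem

Let $\mathcal C$ be the class of vectors in $\mathbb R^N$ that can be approximated in norm, to any accuracy and with probability tending to one, by vectors of restricted programs. Let $\mathcal O$ be the class of vectors in $\mathbb R^M$ that can be approximated in this sense by $f(Av^1,\dots,Av^d)$, with $f$ odd and Lipschitz and the $v^j$ from a restricted program.

Both classes are closed under approximation and under odd Lipschitz coordinatewise maps. The operator norm bound gives $A\,\mathcal C\subset\mathcal O$.

**Lemma 6.** *We have $A^{\mathsf T}\mathcal O\subset\mathcal C$ and $\sigma\in\mathcal O$.*

*Proof.* Consider $f(Av^1,\dots,Av^d)$. By clipping and (SE), we may assume that the $v^j$ have bounded entries. Let $\nu$ be the limiting law of the rows of $(Av^1,\dots,Av^d)$, symmetrized under $x\mapsto-x$.

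For $\lambda$ in a small ball around $0$, the vector $\sum_j\lambda_jv^j$ has entries in $[-\frac14,\frac14]$. So $A^{\mathsf T}\psi(\sum_j\lambda_jAv^j)$ belongs to a restricted program.

The closed span in $L^2(\nu)$ of these functions $\psi(\lambda\cdot x)$ contains all their derivatives in $\lambda$ at $0$. Every odd Taylor coefficient of $\psi$ is nonzero, so the span contains all odd polynomials. Since $\nu$ has sub-Gaussian tails, these are dense among the odd functions.

Thus $f$ is approximated in $L^2(\nu)$ by finite combinations of the $\psi(\lambda\cdot x)$. By (SE), the empirical error converges to the $L^2(\nu)$ error. Multiplying by $A^{\mathsf T}$ proves the first claim.

For the second, set $\lambda=(2+\sqrt\alpha)^{-2}$ and
$$v_0=0,\qquad v_{n+1}=v_n+\lambda\big[b-A^{\mathsf T}\tanh(Av_n)\big].$$
By the first claim, $v_n\in\mathcal C$. This iteration is gradient descent on the convex function $N\mathcal L$, where
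$$\mathcal L(v)=\frac1N\sum_\mu\log\big(1+e^{-2\sigma_\mu(Av)_\mu}\big),$$
and the gradient of $N\mathcal L$ is $\lambda^{-1}$-Lipschitz. The standard bound for convex gradient descent gives, for any $K>0$,
$$\mathcal L(v_n)\le\mathcal L(Kw^0)+\frac{K^2}{2\lambda n},\qquad\mathcal L(Kw^0)\to\alpha\int Dz\,\log\big(1+e^{-2K|z|}\big).$$
Taking $K$ and then $n$ large makes $\mathcal L(v_n)$ arbitrarily small. For $\sigma=\pm1$ we have $(\sigma-\tanh x)^2\le4\log(1+e^{-2\sigma x})$. Hence $\|\sigma-\tanh(Av_n)\|^2\le4\mathcal L(v_n)$. ∎

*Proof of the Theorem.* Bayes-optimal AMP starts from $\hat w^0=0$ and $g^{-1}=0$ and iterates
$$\omega^n=A\hat w^n-(1-q_n)g^{n-1},\qquad g^n=\frac{\sigma}{\sqrt{1-q_n}}\,\frac{\varphi}{\Phi}\Big(\frac{\sigma\,\omega^n}{\sqrt{1-q_n}}\Big),$$
$$\hat w^{n+1}=\tanh\big(A^{\mathsf T}g^n+\mathsf S(q_n)\,\hat w^n\big).$$
Its state evolution [2,16,17] states that, in probability,
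$$\hat w^n\cdot w^0/N\to q_n,\qquad \|\hat w^n\|^2\to q_n .$$

The function defining $g^n$ is odd under a joint change of sign of $(\sigma,\omega^n)$. Once clipped at a finite level, it is Lipschitz on $\{\pm1\}\times\mathbb R$ and extends to an odd Lipschitz function on $\mathbb R^2$. By (SE), the clipping error vanishes in norm as the level grows. Lemma 6 and induction therefore give $\omega^n,g^n\in\mathcal O$ and $\hat w^n\in\mathcal C$ for every $n$.

Choose $n$ with $q_n\ge q_*-\eta/2$. Approximate $\hat w^n$ by a vector of a restricted program, clipped to $[-1,1]$, and store that vector by Lemma 5. Then use Lemma 2 to move each interval close to its decoded value, again clipped to $[-1,1]$.

By Lemma 1, for all large even $y$, this makes $\limsup_N\mathbb E\|m-\hat w^n\|^2$ as small as we wish. The number of sweeps depends only on $\alpha$ and $\eta$.

Since $\|\hat w^n-w^0\|^2\to1-q_n$, the first bound of the Theorem follows. The students are exchangeable, so $\mathbb E[w_u\cdot w^0]=\mathbb E[m\cdot w^0]$, which gives the second. ∎
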